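\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Ponzano-Regge model with knotted Feynman diagrams:\\
the no-gravity limit and the range of the effective field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freidel and Livine argued that Ponzano-Regge amplitudes with particles tend to Feynman amplitudes as $G_N\to0$ and resum into a braided field theory. We establish this limit for arbitrarily knotted graphs and extend it to every closed oriented three-manifold. In $S^3$, a one-particle irreducible diagram with $c$ crossings is finite for all masses below $1/(8G_Nc)$, and this constant is optimal. Its on-shell amplitude at generic masses has a convergent expansion in $G_N^2$. The largest momentum cutoff for which the braided $\phi^3$ theory is finite up to order $V$ scales as $1/(G_NV^2)$, so no cutoff makes it finite to all orders. On a general manifold the amplitudes scale with topological exponents, and their limit is a universal average of twisted Feynman amplitudes.
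\end{abstract}

\tableofcontents

\section{Introduction}

A model of quantum gravity coupled to matter should return ordinary quantum field theory when Newton's constant is sent to zero. It should also tell us over what range of energies an effective field theory can replace it. Both questions can be studied exactly in three dimensions, where the Ponzano-Regge model \cite{PR} describes gravity and particles are conical defects along an embedded Feynman graph \cite{FLou}.

Freidel and Livine \cite{FL,FL2} linearised the group law around the trivial connection and recovered the flat Feynman evaluation with Hadamard propagators. They then identified the full amplitudes in $S^3$ with the diagrams of a braided field theory with group-valued momenta. Their expansion in $G_N$ is formal, and it takes for granted that the products of delta functions exist. They left open the effect of the topology of spacetime.

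The existence question turned out to be serious. Barrett \cite{B} found that a trefoil-shaped loop diverges at a critical mass. Barrett and Naish-Guzman \cite{BNG} gave a cohomological criterion for the amplitude to exist, expressed it through the Reidemeister torsion, and computed it for knots and some other graphs. To our knowledge, no quantitative range of masses in which their criterion holds has been given for a general graph. In other directions, Baratin and Freidel \cite{BF} rewrote flat Feynman amplitudes as spin foam observables, and Livine and Maris \cite{LM} studied the unitarity of the effective theory at one loop. Hersent and Mercati \cite{HM} recently related the finiteness of such theories to the convergence of the momentum integral of the propagator.

Our first step is a bound on the masses. For a graph without bridges in $S^3$, the criterion holds whenever the deficit angles of the over-strands, summed over the crossings, total less than $\pi$ (Theorem~\ref{t:threshold}). The $(2,c)$ torus knots diverge exactly at this value. We then solve the constraints by a convergent series. This proves the no-gravity limit for every embedding, with corrections of order $G_N^2$ (Theorem~\ref{t:expansion}).

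Next we go off shell. The braided Wick theorem produces knotted diagrams, and these make the theory of \cite{FL} diverge although its momentum space is compact and its propagator bounded. We determine, up to a constant factor, the largest cutoff allowed at each order. Below our bound on the cutoff, convergent Feynman integrals are recovered as $G_N\to0$ (Theorem~\ref{t:eft}).

Finally we answer the question of \cite{FL} about topology. We obtain the no-gravity limit on every closed oriented three-manifold, with no smoothness assumption on its space of flat connections (Theorem~\ref{t:topology}).

Throughout, the signature is Euclidean, the cosmological constant vanishes and the particles are spinless.

\section{Particle insertions as a measure on flat connections}

We identify $\SU(2)$ with the unit quaternions and $\R^3$ with the imaginary ones. The element $g=\cos\theta+n\sin\theta$, with $\theta\in[0,\pi]$, acts on $\R^3$ as the rotation by $2\theta$ about $n$. A particle of mass $m$ has
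\[
\theta=\kappa m,\qquad \kappa=4\pi G_N,
\]
and deficit angle $2\theta$. We take $dg$ to be the Riemannian volume of the unit sphere, and normalise $\delta(g)$ with respect to it.

Let $M$ be a closed, connected, oriented three-manifold. Let $\Gamma\subset M$ be a connected graph with $V$ vertices, $E$ edges and $L=E-V+1$ loops, and let $X$ be the complement of an open regular neighbourhood of $\Gamma$. Choose a triangulation $\Delta$ containing $\Gamma$, a maximal tree $T^*$ of the dual graph, and a set of edges $T$ which becomes a maximal tree when $\Gamma$ is contracted to a point. The gauge-fixed model is
\begin{equation}\label{mu}
d\mu=\prod_{e^*\notin T^*}dg_{e^*}\prod_{e\notin\Gamma\cup T}\delta(G_e),
\end{equation}
where $G_e$ is the holonomy around $e$. If there are $N$ group variables, there are $N-L$ constraints. Their solutions are the representations $\rho:\pi_1(X)\to\SU(2)$. We write $\theta_e(\rho)$ for the angle of the holonomy around $e\in\Gamma$. Homology with coefficients in $\rho$ means coefficients in $\R^3$, twisted by $\rho$.

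We use two known facts.
\begin{itemize}
\item The differential of the constraints at $\rho$ has cokernel $H^2(X;\rho)$ \cite{BNG}. Call $\rho$ \emph{regular} if this group vanishes. The regular connections form a manifold of dimension $3L$, on which $\mu$ is a smooth positive measure given by the Reidemeister torsion. By the invariance of torsion \cite{Mil}, $\mu$ can be computed from any handle decomposition of $X$ with one $0$-handle and no $3$-handle.
\item Let $\Gamma$ be a knot in $S^3$ with Alexander polynomial $A$. The abelian connection with meridian $g$ is regular if and only if $A(e^{2i\theta})\neq0$, and on these connections \cite{B,BNG}
\begin{equation}\label{knot}
d\mu=\frac{dg}{|A(e^{2i\theta})|^2}.
\end{equation}
\end{itemize}

For a function $F$ of the $E$ masses, the gravitational and the flat amplitudes are
\begin{equation}\label{Z}
Z_\kappa(F)=\kappa^{-3L}\int_{\rm regular}F(\theta_e/\kappa)\,d\mu,
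\qquad
I_\Gamma(F)=\int d^{3L}k\;F(|k_e|).
\end{equation}
Here $k$ runs over the conserved momenta. These are parametrised by their values on the \emph{chords}, that is, the edges outside a maximal tree. Up to a normalisation depending only on $\kappa$ and the masses, the Hadamard amplitude of \cite{FL} corresponds to $F(x)=\prod_e\delta(x_e-m_e)/4\pi m_e$.

We call the amplitude \emph{finite} if $F$ is bounded and every connection in the support of $F(\theta_e/\kappa)$ is regular. We call it \emph{divergent} if $Z_\kappa(|F|)=\infty$.

In $S^3$ we can work with a plane diagram of $\Gamma$ having $c$ crossings. The vertices and the undercrossings cut $\Gamma$ into $E+c$ arcs. The Wirtinger handle decomposition gives
\begin{equation}\label{wirt}
d\mu=\prod_a dg_a\prod_{\rm crossings}\delta\big(g_{a'}^{-1}g_b^{\epsilon}g_ag_b^{-\epsilon}\big)
\prod_{v\ne v_0}\delta\Big(\overrightarrow{\prod_{a\ni v}}g_a^{\pm1}\Big).
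\end{equation}
At each crossing, $b$ is the over-arc, $a$ and $a'$ are the under-arcs, and $\epsilon=\pm1$. These are the braided Feynman rules of \cite{FL}, with the redundant conservation law at one vertex $v_0$ removed.

\section{Knotted graphs: a sharp mass threshold}

In this section and the next two, $M=S^3$. For a crossing $x$, let $\theta_x$ be the angle carried by the over-strand. Put $w_x=2$ if the under-strand lies on a bridge, meaning an edge whose removal disconnects $\Gamma$, and $w_x=1$ otherwise. The total deficit angle of the diagram is
\[
\Phi(\rho)=\sum_x w_x\,2\theta_x(\rho).
\]

\begin{theorem}\label{t:threshold}
Every flat connection with $\Phi(\rho)<\pi$ is regular. In particular, a graph without bridges drawn with $c$ crossings has a finite amplitude for every bounded $F$ supported in
\[
m_e<\frac{1}{8G_Nc}.
\]
For every odd $c\ge3$ this bound is optimal.
\end{theorem}

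The optimality is immediate from (\ref{knot}). The $(2,c)$ torus knot has $c$ crossings and $A(t)=(t^c+1)/(t+1)$, which vanishes at $t=e^{i\pi/c}$. So $\mu$ has a non-integrable double pole at $2\theta c=\pi$.

Barrett observed that at the critical mass the trefoil admits gravitational fields in which it has non-zero size \cite{B}. We show that every irregular connection gives such a field, and that such a field requires a total deficit angle of at least $\pi$.

\subsection{Irregular connections and positions of the arcs}

By Poincar\'e-Lefschetz duality, $H^2(X;\rho)$ is dual to $H^1(X,\partial X;\rho)$. Since $\partial X$ is connected, the latter is the space of cocycles on $\pi_1(X)$ that vanish on $\pi_1(\partial X)$. Such a cocycle defines a flat bundle of affine spaces $\R^3$, with linear holonomy $\rho$, together with a parallel section over $\partial X$. The cocycle is zero exactly when this section extends to a parallel section over $X$.

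Transport the section from the top of the tube around the arc $a$ to a base point above the diagram. This gives a point $y_a\in\R^3$. The meridian of $a$ lies in $\partial X$, so its affine holonomy is the rotation $R_a=\mathrm{Ad}\,g_a$ centred at $y_a$. Following the section along the tube gives
\begin{equation}\label{colour}
y_a=y_{a'}\ \text{ for arcs meeting at a vertex},\qquad
y_{a'}-y_b=R_b^{\epsilon}(y_a-y_b)\ \text{ at a crossing}.
\end{equation}
If all the $y_a$ coincide, all the generators of $\pi_1(X)$ fix this point and the section extends. It is therefore enough to prove that (\ref{colour}) has only constant solutions when $\Phi<\pi$.

\subsection{An inequality for orthonormal pairs}

The constant $\pi$ comes from the following inequality.

\begin{lemma}\label{l:pairs}
Let $\eta$ be a finite positive measure, of total mass $|\eta|$, on the set of orthonormal pairs $(v,t)$ of vectors. Then
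\[
\iint|v\cdot t'|\,d\eta(v,t)\,d\eta(v',t')\le\frac2\pi\,|\eta|^2.
\]
\end{lemma}

\begin{proof}
Put $\psi=(v+it)/\sqrt2$, $\zeta=\bar\psi\cdot\psi'$ and $\omega=\psi\cdot\psi'$, with the bilinear dot product. Then $2\im\zeta=v\cdot t'-t\cdot v'$ and $2\im\omega=v\cdot t'+t\cdot v'$. The symmetrised integrand is therefore
\begin{equation}\label{sym}
\tfrac12\big(|v\cdot t'|+|t\cdot v'|\big)=\max\big(|\im\zeta|,|\im\omega|\big).
\end{equation}
The number $|\zeta|+|\omega|$ is the largest singular value of the $2\times2$ matrix of scalar products between $(v,t)$ and $(v',t')$. This matrix represents the orthogonal projection of one plane onto another, so $|\zeta|+|\omega|\le1$.

The harmonic extension of $|\sin\varphi|$ to the unit disc is
\[
U(\zeta)=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\re\zeta^{2j}}{4j^2-1}.
\]
Since $\sum_j(4j^2-1)^{-1}=\frac12$, we have $U(\omega)\ge\frac2\pi(1-|\omega|^2)$. For $|\zeta|<1$ the Poisson kernel satisfies
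\[
P_\zeta\ge\frac{1-|\zeta|}{1+|\zeta|}\ge(1-|\zeta|)^2\ge|\omega|^2.
\]
Hence
\[
U(\zeta)-\frac2\pi|\omega|^2=\int(P_\zeta-|\omega|^2)|\sin\varphi|\frac{d\varphi}{2\pi}
\ge\Big|\int(P_\zeta-|\omega|^2)\sin\varphi\,\frac{d\varphi}{2\pi}\Big|=|\im\zeta|.
\]
The resulting inequality also holds for $|\zeta|=1$, where $\omega=0$. Adding the two estimates gives $|\im\zeta|\le U(\zeta)+U(\omega)-2/\pi$, and the same holds with $\zeta$ and $\omega$ exchanged. So (\ref{sym}) is at most
\[
\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\re(\zeta^{2j}+\omega^{2j})}{4j^2-1}.
\]
Finally, $\re(\zeta^{2j}+\omega^{2j})=2\re(\psi^{\otimes2j})\cdot\re(\psi'^{\otimes2j})$. Its double integral is $2\,|\int\re(\psi^{\otimes2j})\,d\eta|^2\ge0$. The series converges uniformly, and the lemma follows.
\end{proof}

\subsection{Derivation of the threshold}

Take a solution of (\ref{colour}). Replace each undercrossing $x$ by an interval of length $2\theta_x$. Along this interval, rotate $y_a$ at unit angular speed about the axis of $R_b$ through $y_b$, until it reaches $y_{a'}$. This defines a continuous map $y:\Gamma\to\R^3$ which is constant on the arcs.

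Now double every bridge. The resulting graph has no bridge, and its intervals have total length $\Phi$. We parametrise them all by $\tau\in[0,\Phi]$.

Let $r(\tau)$ be the distance from $y(\tau)$ to the axis, $v(\tau)$ the unit radial vector, and $t(\tau)$ the unit tangent vector. Then $(v,t)$ is an orthonormal pair, and
\[
\dot y=r\,t,\qquad r=v\cdot(y-y_b).
\]
If $r=0$ we take any orthonormal pair perpendicular to the axis.

By Menger's theorem, the point $\tau$ is joined to a point of the arc $b$ by two edge-disjoint paths. Integrating $v(\tau)\cdot\dot y$ along both gives
\[
2r(\tau)\le\int_0^\Phi|v(\tau)\cdot t(\tau')|\,r(\tau')\,d\tau'.
\]
Multiply by $r(\tau)$ and integrate. Lemma~\ref{l:pairs} with $d\eta=r\,d\tau$, followed by the Cauchy-Schwarz inequality, gives
\[
\int r^2\,d\tau\le\frac1\pi\Big(\int r\,d\tau\Big)^2\le\frac\Phi\pi\int r^2\,d\tau.
\]
For $\Phi<\pi$ this forces $r=0$. So $y$ is constant, and Theorem~\ref{t:threshold} is proved.

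\medskip

There is a consequence for knot theory. For a non-abelian representation of a knot group, the unit axes $y_a=n_a$ form a non-constant solution of (\ref{colour}). A knot with $c$ crossings therefore has no non-abelian $\SU(2)$ representation with $\theta<\pi/2c$. Its Alexander polynomial has no root $e^{i\varphi}$ with $|\varphi|<\pi/c$.

\section{The no-gravity limit and a convergent expansion in $G_N$}

We now write the amplitude as an ordinary loop integral with an analytic integrand. Let $d_v$ be the valence of the vertex $v$, and put
\[
\nu=4c+2\sum_vd_v^2,\qquad \|k\|=\max_e|k_e|.
\]

\begin{theorem}\label{t:expansion}
Let $F$ be supported in $m_e\le\Lambda$, where $\kappa\Lambda\le\arctan(1/4\nu)$. Then
\begin{equation}\label{resum}
Z_\kappa(F)=\int_{\|\kappa k\|<3/8\nu}d^{3L}k\;J(\kappa k)\,F\big(m_e(\kappa,k)\big).
\end{equation}
The functions $J(\kappa k)$ and $m_e^2(\kappa,k)$, given in (\ref{J}), are power series in $\kappa$ which converge throughout this domain, with leading terms $1$ and $|k_e|^2$. Moreover:
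\begin{enumerate}
\item[(a)] If $F$ is continuous, $Z_\kappa(F)\to I_\Gamma(F)$ as $\kappa\to0$. If $F$ is a smooth function of the squared masses, the error is $O(\kappa^2)$.
\item[(b)] Suppose that the masses are positive and that $(m_e^2)$ is a regular value of $k\mapsto(|k_e|^2)$, which holds for almost all masses. Then for small $\kappa$ the Hadamard amplitude is a convergent series in $\kappa^2$, whose first term is the flat Hadamard evaluation.
\end{enumerate}
\end{theorem}

\subsection{Polynomial Feynman rules}

We use the classical Rodrigues parametrisation of rotations,
\[
g=\frac{1+z}{\sqrt{1+|z|^2}},\qquad |z|=\tan\theta,\qquad dg=\frac{d^3z}{(1+|z|^2)^2}.
\]
The crossing and vertex constraints become polynomial:
\[
C_x=z_{a'}-z_a-\epsilon\,z_b\times(z_a+z_{a'})=0,\qquad
C_v=\im\overrightarrow{\prod_{a\ni v}}(1\pm z_a)=0.
\]
The equation $C_v=0$ would also allow the product of the $g_a^{\pm1}$ to be $-1$. This is excluded in the range considered below, where the angles at a vertex sum to less than $\pi$.

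We have $\det(\partial C_x/\partial z_{a'})=1+|z_b|^2$. The delta functions in (\ref{wirt}) are therefore
\[
(1+|z_{a'}|^2)^2(1+|z_b|^2)\,\delta^3(C_x)
\qquad\text{and}\qquad
\delta^3(C_v)\prod_{a\ni v}(1+|z_a|^2)^{3/2}.
\]
On their support, all the arcs of an edge have the same $|z_a|$. Choosing one arc variable $z_e$ on each edge, we get
\[
d\mu=W(z)\,\delta(C(z))\prod_ad^3z_a,\qquad W(z)=\prod_e(1+z_e\cdot z_e)^{\,c_e+\frac32i_e-2}.
\]
Here $c_e$ is the number of crossings at which $e$ is the over-strand, and $i_e$ is the number of ends of $e$ not at $v_0$.

\subsection{Solving the constraints}

Write $C(z)=\partial z+\mathcal N(z)$, where $\mathcal N$ collects the terms of degree at least two. Up to signs, $\partial$ is the incidence matrix of $\Gamma$ subdivided at its undercrossings, with the row $v_0$ deleted. Its kernel is the space of ordinary conserved momenta.

Let $Q$ be the right inverse of $\partial$ supported on a maximal tree. Each component of $Q\xi$ is a signed sum of distinct components of $\xi$, so $\|Q\xi\|\le\sum_i|\xi_i|$. The constraints are equivalent to
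\begin{equation}\label{fix}
z+Q\mathcal N(z)=k,\qquad k\in\ker\partial.
\end{equation}

To control complex $z_a$, view them as traceless $2\times2$ matrices and use the operator norm. It agrees with the Euclidean norm on real vectors, is submultiplicative, and is not increased by taking the traceless part.

Let $\|z\|\le r\le1/2\nu$. The derivative of a crossing component of $\mathcal N$ has norm at most $4r$. For a vertex of valence $d$ the bound is $d\big((1+r)^{d-1}-1\big)\le2d^2r$. Hence
\[
\|Q\,d\mathcal N(z)\|\le\nu r\le\tfrac12,\qquad\|Q\mathcal N(z)\|\le\tfrac12\nu r^2.
\]
For $\|k\|<3/8\nu$, the map $z\mapsto k-Q\mathcal N(z)$ is therefore a contraction of the ball $\|z\|\le1/2\nu$. Its fixed point $z(k)=k+O(k^2)$ is holomorphic, being a uniform limit of polynomials. Conversely, any solution with $\|z\|\le1/4\nu$ has $\|k\|\le\frac98\|z\|<3/8\nu$, and so is of this form.

Changing variables by (\ref{fix}) and rescaling $k\to\kappa k$ gives (\ref{resum}), with
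\begin{equation}\label{J}
J(k)=\frac{W(z(k))}{\det\big(1+Q\,d\mathcal N(z(k))\big)},\qquad
m_e^2(\kappa,k)=\frac{1}{\kappa^2}\arctan^2\sqrt{z_e(\kappa k)\cdot z_e(\kappa k)}.
\end{equation}
Both are holomorphic on the stated domain, because the determinant does not vanish and $|z_e\cdot z_e|<1$.

As $\kappa\to0$, the support of the integrand of (\ref{resum}) stays bounded in $k$, which gives the limit in (a). The integrand is invariant under $(\kappa,k)\to(-\kappa,-k)$. So the integral is even in $\kappa$, which gives the error $O(\kappa^2)$.

For (b), the analytic map $(\kappa,k)\mapsto(\kappa,m_e^2)$ is a proper submersion above a neighbourhood of the given masses at $\kappa=0$. Nearest-point projection identifies the nearby fibres analytically with the central one. The Hadamard amplitude is then the integral of an analytic family of densities over a fixed compact manifold. It is analytic and even in $\kappa$. Almost all masses are regular values by Sard's theorem. This completes the proof.

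\medskip

The radius $3/8\nu$ has the optimal order in $c$. For the $(2,c)$ torus knot with one vertex, $\nu=4c+8$, while by (\ref{knot}) the function $J$ has a pole at $|k|=\tan(\pi/2c)$.

\section{The range of validity of the braided field theory}

The effective action of \cite{FL} has the form
\[
S=\frac12\int dg\,\Big(\frac{\sin^2\theta}{\kappa^2}+s\Big)\phi(g)\phi(g^{-1})
+\frac{\lambda}{3!}\int dg_1dg_2dg_3\,\delta(g_1g_2g_3)\,\phi(g_1)\phi(g_2)\phi(g_3).
\]
We allow any fixed $s\in\C\setminus(-\infty,0]$. This covers the positive Euclidean propagator, $s=m^2$, and the Feynman prescription $s=-m^2+i\varepsilon$ at fixed $\varepsilon>0$.

We restrict the field to $\theta(g)\le\Theta$, with $0<\Theta\le\pi/2$. This is a momentum cutoff $\Theta/\kappa$ which respects the deformed Poincar\'e symmetry.\footnote{The momenta of \cite{FL} lie in $\mathrm{SO}(3)$. For $\Theta<\pi/3$ the $\mathrm{SO}(3)$ and $\SU(2)$ rules of the cubic theory coincide. The divergent contributions found below are present in both for larger $\Theta$ too.} The propagator satisfies, uniformly in $\kappa$,
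\begin{equation}\label{K}
K(\theta)=\frac1{\kappa^{-2}\sin^2\theta+s},\qquad|K(\theta)|\le\frac{\rm const}{(1+\theta/\kappa)^2}.
\end{equation}
The amplitude of a diagram is (\ref{Z}) with integrand $\prod_eK(\theta_e)\mathbf 1_{\theta_e\le\Theta}$.

The diagrams are specified by Oeckl's braided Wick theorem \cite[Theorem 2.1]{Oe}. The legs are placed on a line, those of each vertex being consecutive, and one sums over all pairings. Each pair is joined by an arc in a half-plane. Two arcs with interlaced ends cross once, and the arc with the larger right end passes over. The opposite convention gives the mirror images.

\begin{theorem}\label{t:eft}
\begin{enumerate}
\item[(a)] Every connected diagram with $4c\,\Theta<\pi$ is finite. Suppose also that every non-empty set of edges $\gamma$ satisfies the power counting condition $2E(\gamma)>3L(\gamma)$. Then, as $\kappa\to0$ at fixed $\Theta$, the amplitude tends to the ordinary Feynman integral without cutoff,
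\[
\int d^{3L}k\prod_e\frac1{|k_e|^2+s}.
\]
\item[(b)] Let $\Theta_V$ be the supremum of the cutoffs for which all connected vacuum Wick diagrams with at most $V$ vertices are finite. Then
\[
\Theta_V\ge\frac{2\pi}{9V^2}\quad(V\ge2),\qquad
\Theta_V\le\frac{32\pi}{V^2-4}\quad(V=14,22,30,\dots).
\]
From the upper bound onwards, a diagram of order $V$ is divergent.
\end{enumerate}
\end{theorem}

Since $\Theta_V$ is non-increasing, it is of exact order $V^{-2}$.

\subsection{Off-shell amplitudes below the cutoff}

Finiteness follows from Theorem~\ref{t:threshold}, because $\Phi\le4c\,\Theta$. A Wick diagram has $E=3V/2$ arcs, so $c<9V^2/8$. This gives the lower bound in (b).

For the limit we must control momenta of order $1/\kappa$. We claim that for the set $\cC$ of chords of any maximal tree, and any $\varepsilon_e>0$,
\begin{equation}\label{vol}
\mu\big\{\theta_e\le\Theta\text{ for all }e,\ \ \theta_e\le\varepsilon_e\text{ for }e\in\cC\big\}
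\le{\rm const}\prod_{e\in\cC}\varepsilon_e^3.
\end{equation}
By compactness it is enough to prove this near each connection $\rho$ below the cutoff.

Delete the chords whose holonomy is trivial at $\rho$. The remaining graph is connected and has at most $c$ crossings, so by Theorem~\ref{t:threshold} the connection $\rho$ is regular for it. Its exterior is $X$ with a $2$-handle attached along each deleted meridian. Regularity thus says that these meridian holonomies, together with the constraints of $X$, form a submersion at $\rho$. They can therefore be used as part of a coordinate system on the flat connections of $X$. The angles of the other chords are bounded below near $\rho$. This proves (\ref{vol}).

The usual sector proof of Weinberg's theorem \cite{We} now applies. Divide the integral into regions $2^{n_e}\le1+\theta_e/\kappa<2^{n_e+1}$, with integers $n_e\ge0$, and put $\gamma_j=\{e:n_e\ge j\}$. Build a maximal tree by examining the edges in order of decreasing $n_e$. Exactly $L(\gamma_j)$ of its chords then lie in $\gamma_j$. By (\ref{K}) and (\ref{vol}), the region contributes at most a constant times
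\[
\prod_{e\in\cC}2^{3n_e}\prod_e2^{-2n_e}=\prod_{j=1}^{\max n_e}2^{3L(\gamma_j)-2E(\gamma_j)}\le2^{-\max n_e}.
\]
At most $(j+1)^E$ regions have $\max n_e=j$. The contribution of large $\theta_e/\kappa$ is therefore small, uniformly in $\kappa$. For bounded $\theta_e/\kappa$ the propagators converge uniformly and Theorem~\ref{t:expansion} applies. This proves (a).

\subsection{Torus knots from Wick contractions}

Take two consecutive vertices, with legs $1,2,3$ and $4,5,6$, and pair $3$ with $4$ and $5$ with $6$. These arcs cross nothing. Integrating them leaves a bivalent vertex multiplied by $K(0)\int_{\theta\le\Theta}K\,dg$. This factor is non-zero, since either $K>0$ or $\im K$ has a fixed sign. So every Wick diagram with $n$ bivalent vertices occurs at order $V=2n$.

Let $p,q\ge2$ be coprime and put $n=2p+q$. Close the line into a circle and place the bivalent vertices $1,\dots,n$ regularly on it. Join $i$ to $i+p\pmod n$ by a segment $\ell_i$. The segments form a single loop, and we claim that the Wick rule makes it the $(p,q)$ torus knot or its mirror image. Politano and Rowland found these knots in a closely related embedding of complete graphs \cite{PoR}. We give the argument for the Wick rule.

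The loop winds $p$ times around the centre, so it is a closed braid on $p$ strands. Lift the indices to $\Z$. The crossings are the pairs $(i,j)$ with $0<j-i<p$, and both indices are non-decreasing along each strand. From its midpoint onwards, $\ell_i$ moves from the innermost to the outermost position, crossing $\ell_{i+1},\dots,\ell_{i+p-1}$. If $\ell_j$ passed over $\ell_i$ at every crossing $(i,j)$, the braid would be $\beta^n$ up to reflection, with $\beta=\sigma_1\cdots\sigma_{p-1}$.

The right end of $\ell_i$ is $i+p$ for $1\le i\le n-p$, and $i$ for $n-p<i\le n$. Comparing right ends shows that the Wick rule reverses exactly the crossings in the blocks $B_{n-p}$ and $B_n$, where
\[
B_m=\{(i,j):i\le m<j\}.
\]
The nested sets
\[
\{j\le n-p\}\subset\{i\le n-p\}\subset\{j\le n\}\subset\{i\le n\}\subset\{j\le2n-p\}
\]
are initial segments along every strand. Each block can therefore be made consecutive in the braid word.

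The strands are labelled by residues modulo $p$. For representatives $m-p<i'<i\le m$, the only crossing of the two strands in $B_m$ is $(i,i'+p)$. So each block is a positive braid in which every pair of strands crosses once, that is, the half twist $D$. Reversing its crossings replaces $D$ by $D^{-1}$. The full twist $D^2=\beta^p$ is central, so the Wick braid is conjugate to
\[
\beta^nD^{-4}=\beta^{n-2p}=\beta^q.
\]
This proves the claim.

The Alexander polynomial of this knot is
\[
A(t)=\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)},
\]
which vanishes at $t=e^{2\pi i/pq}$. By (\ref{knot}), the abelian connections contribute to $Z_\kappa(|F|)$ a positive multiple of
\[
\int_0^\Theta\frac{|K(\theta)|^n\sin^2\theta}{|A(e^{2i\theta})|^2}\,d\theta.
\]
This is infinite for $\Theta\ge\pi/pq$. Taking $q=2p-1$ gives $V=8p-2$ and $pq=(V^2-4)/32$, which proves (b).

\medskip

The first example in this family is a trefoil at order $\lambda^{14}$. For $s>0$ all the diagrams of a given order have the same sign, so the divergence cannot cancel. It is not caused by the tadpoles either. Pairing the legs $3$ with $4$ and $2$ with $5$ instead inserts a bubble, which for $s>0$ is a positive continuous function of $\theta\le\Theta$. The resulting one-particle irreducible diagram diverges in the same way.

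\section{The no-gravity limit for an arbitrary topology}

On a general manifold, connections with small masses accumulate on the whole set
\[
\cR={\rm Hom}(\pi_1(M,v_0),\SU(2)),
\]
which may be singular. Linearising around the trivial connection is then not enough.

\subsection{Feynman amplitudes at fixed flux}

For $\rho\in\cR$, let $\cP_\rho(\Gamma)=H_1(\Gamma,v_0;\rho)$. Its elements are the momenta $p_e$ which are conserved, after parallel transport by $\rho$, at every vertex other than $v_0$. It has dimension $3L$ and carries the Lebesgue measure $dp$ in the chord momenta. Each $p$ has a \emph{flux}
\[
[p]\in\cH_\rho=H_1(M,v_0;\rho).
\]

The cokernel of the flux map is $H_1(M,\Gamma;\rho)\cong H_1(X,\partial X;\rho)\cong H^2(X;\rho)$. We call $\Gamma$ \emph{admissible} if the flux map is onto for every $\rho\in\cR$. By compactness, this is precisely the condition that all connections with small enough masses be regular. It holds whenever the loops of $\Gamma$ generate $\pi_1(M)$.

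Fix a Lebesgue measure on each $\cH_\rho$, for instance the quotient Euclidean measure given by one reference triangulation. The Feynman amplitude in the background $\rho$ with flux $h$ is
\[
I_\Gamma(\rho,h;F)=\int_{\cP_\rho(\Gamma)}dp\;\delta([p]-h)\,F(|p_e|).
\]

\begin{theorem}\label{t:topology}
There are a rational number $\Omega\ge\dim\cR$, an integer $b\ge0$ and a non-zero positive measure $\sigma$ on the pairs $(\rho,h)$, depending only on $M$, such that
\begin{equation}\label{main}
\lim_{\kappa\to0}\frac{\kappa^{\Omega}}{|\log\kappa|^b}\,Z_\kappa(F)=\int d\sigma(\rho,h)\,I_\Gamma(\rho,h;F)
\end{equation}
for every admissible graph through $v_0$ and every continuous $F$ of compact support.

If all representations in $\cR$ are central, then every graph is admissible, $\Omega=b=0$, and the limit is $|H_1(M;\Z)|^{-2}\,I_\Gamma(F)$. Otherwise $\Omega\ge2$.
\end{theorem}

\subsection{The distribution of small curvatures}

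We first construct $\sigma$ from a triangulation, with no constraint imposed. Let $\mathbf g\in\SU(2)^N$ be the gauge-fixed connection. Near $\cR$ we define its curvature $u(\mathbf g)=(\log G_e)_{e\in\Delta}$, an analytic map whose zero set is $\cR$. Its small values govern the divergences of the pure model, which Bonzom and Smerlak analysed by twisted cohomology \cite{BS}.

Lemma~\ref{l:scaling} of the appendix gives exponents $\Omega$ and $b$ and a non-zero Radon measure $\Sigma$ such that
\begin{equation}\label{Sigma}
\frac{\kappa^{\Omega-3N}}{|\log\kappa|^b}\int d\mathbf g\;\Psi\big(\mathbf g,u(\mathbf g)/\kappa\big)\longrightarrow\int\Psi(\rho,p)\,d\Sigma
\end{equation}
for all continuous $\Psi$ of compact support. This measure has two properties.

First, the Bianchi identity at a vertex states that an ordered product of conjugates of the adjacent $G_e^{\pm1}$ equals $1$. The sum of the correspondingly transported $\pm u_e$ is therefore $O(|u|^2)$. Hence $\Sigma$ is supported on the pairs with $\rho\in\cR$ and $p\in\cP_\rho(\Delta^1)$, where $\Delta^1$ is the $1$-skeleton.

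Second, $d\mathbf g$ is invariant under $\mathbf g\to e^{\kappa\xi}\mathbf g$ for every $\xi\in\R^{3N}$. So $\Sigma$ is invariant under
\[
(\rho,p)\to(\rho,\,p+du_\rho(\xi)).
\]
The map $du_\rho$ is the twisted boundary map from triangles to edges, and gauge fixing does not change its image. That image is the kernel of the surjection $\cP_\rho(\Delta^1)\to\cH_\rho$.

Divide $\cR$ into the finitely many Borel sets on which $du_\rho$ has constant rank. On each of them, invariance implies that the conditional measures of $\Sigma$ at fixed $(\rho,[p])$ are Lebesgue measures. There is thus a unique positive measure $\sigma$ with
\begin{equation}\label{dis}
\int\Psi\,d\Sigma=\int d\sigma(\rho,h)\int_{\cP_\rho(\Delta^1)}dp\;\delta([p]-h)\,\Psi(\rho,p).
\end{equation}

\subsection{Inserting the graph}

Let $\Gamma\subset\Delta$ be admissible. We must restore the delta functions of (\ref{mu}), which cannot be used directly as test functions in (\ref{Sigma}).

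Put $w=(u_e)_{e\notin\Gamma\cup T}$, and write $p_w$ for the same components of $p$. Admissibility says that $w$ is a submersion along $\cR$. Near $\cR$ we can therefore write $\mathbf g=(a,w)$, where $a$ is a flat connection on $X$, and then $d\mathbf g=(1+O(w))\,d\mu(a)\,dw$. Let $\mathcal B(a)=\partial u/\partial w$ at $(a,0)$, so that $(\mathcal By)_w=y$.

Choose a continuous $\chi\ge0$ of compact support and integral $1$. Given $\Psi$, define near $\cR$
\[
\tilde\Psi\big((a,w),p\big)=\chi(p_w)\,\Psi\big(a,\,p-\mathcal B(a)p_w\big).
\]
Substituting $w=\kappa y$ gives
\begin{equation}\label{smear}
\kappa^{-3N}\!\int d\mathbf g\,\tilde\Psi(\mathbf g,u/\kappa)
=\kappa^{-3L}\!\int\chi(y)\,dy\int d\mu(a)\,(1+O(\kappa))\,\Psi\Big(a,\frac{u(a,0)}{\kappa}+O(\kappa)\Big).
\end{equation}
Take first $\Psi\ge0$ equal to $1$ on a large ball. Then (\ref{Sigma}) shows that, for every fixed $R$,
\[
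\kappa^{-3L}\mu\{|u|\le R\kappa\}=O(\kappa^{-\Omega}|\log\kappa|^b).
\]
By this bound and uniform continuity, the $O(\kappa)$ terms in (\ref{smear}) can be dropped in the normalised limit, for any $\Psi$.

We evaluate the limit of the left side of (\ref{smear}) by (\ref{dis}). An element of $\cP_\rho(\Delta^1)$ with $p_w=0$ also vanishes on $T$, by conservation starting from the leaves. It therefore belongs to $\cP_\rho(\Gamma)$. So we can write $p=p'+\mathcal B(\rho)y$ with $p'\in\cP_\rho(\Gamma)$. In chord momenta this change of variables is triangular with determinant $1$. It satisfies $[p]=[p']$, since $\mathcal B(\rho)$ takes values in the image of $du_\rho$. Integrating over $y$, we obtain
\begin{equation}\label{gen}
\frac{\kappa^{\Omega-3L}}{|\log\kappa|^b}\int d\mu\;\Psi(a,u/\kappa)\longrightarrow
\int d\sigma(\rho,h)\int_{\cP_\rho(\Gamma)}dp\;\delta([p]-h)\,\Psi(\rho,p).
\end{equation}

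A flat connection on $X$ has no curvature off $\Gamma$. On the support of $F(\theta_e/\kappa)$, the vector $u/\kappa$ is therefore bounded and $a$ approaches $\cR$. So (\ref{gen}) implies (\ref{main}).

It remains to remove the dependence on $\Delta$. Let $\Delta'$ be a subdivision. Then $\Delta^1$ is an admissible graph in $\Delta'$. Its exterior is a handlebody, and its measure $\mu$ is $d\mathbf g$. Applying (\ref{gen}) to it in $\Delta'$, and comparing with (\ref{Sigma}) and (\ref{dis}), shows that $\Delta$ and $\Delta'$ give the same $\Omega$, $b$ and $\sigma$. Any two piecewise linear triangulations have a common subdivision, so these data depend only on $M$.

\subsection{When the flat amplitude is recovered}

A tube of radius $\kappa$ around a $d$-dimensional smooth piece of $\cR$ has volume of order $\kappa^{3N-d}$, and $u=O(\kappa)$ on it. Hence $\Omega\ge\dim\cR$. The conjugacy class of a non-central representation has dimension at least $2$, so in its presence $\Omega\ge2$.

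Suppose instead that all representations are central. Then every character of $H_1(M;\Z)$ takes values in $\{\pm1\}$. So $H_1(M;\Z)$ is a finite product of copies of $\Z_2$, and $\cR$ has $|H_1|$ points. At each point the action on $\R^3$ is trivial and $\cH_\rho=0$, so every graph is admissible. The differential of the $N$ chord curvatures consists of three copies of a presentation matrix of $H_1$, and its determinant has modulus $|H_1|^3$. Each point thus contributes $|H_1|^{-3}I_\Gamma(F)$. This completes the proof of Theorem~\ref{t:topology}.

\medskip

As an example, take a lens space with fundamental group $\Z_n$, $n\ge3$, and let $\Gamma$ be the core of one Heegaard solid torus. Then $X$ is the other solid torus, $d\mu=dg$, and the meridian is $g^n$. The main contributions come from $\theta(g)=2\pi j/n$ with $0<j<n/2$. They give
\[
\kappa^2Z_\kappa(F)\longrightarrow\frac{8\pi}{n}\sum_{0<j<n/2}\sin^2\frac{2\pi j}{n}\int_0^\infty F(m)\,dm=2\pi\int_0^\infty F(m)\,dm.
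\]
The flat amplitude is $4\pi\int m^2F(m)\,dm$, so no normalisation reconciles the two. In the limit the loop momentum is one-dimensional, because it must lie along the axis of the background holonomy.

\section*{Conclusion}

In $S^3$, the no-gravity limit of Freidel and Livine holds for every connected graph, however it is knotted, and the on-shell expansion at generic masses converges. The mass range in which all diagrams with $c$ crossings exist shrinks like $1/c$. Because Wick contractions generate torus knots, the braided field theory is finite to order $V$ only below a cutoff of order $1/(G_NV^2)$. On other manifolds the flat backgrounds survive the limit, and matter sees them through a single measure $\sigma$.

We have not defined the amplitudes above the threshold, where a further regularisation is needed. The optimal constant in $\Theta_V$ remains open, as does the explicit value of $(\Omega,b)$ for a general singular $\cR$. Our estimates use the compactness of $\SU(2)$, so the Lorentzian case needs a separate argument.

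\appendix
\section{Scaling limit of an analytic map}

The following is a standard use of resolution of singularities \cite{At,Wa}. We include the derivation in the form needed above.

\begin{lemma}\label{l:scaling}
Let $u$ be a vector-valued real analytic map on a manifold with a positive analytic volume $d\mathbf g$. Suppose that its zero set is non-empty and has empty interior, and that $\{|u|\le\varepsilon\}$ is compact for small $\varepsilon$. Then there are a rational $\ell>0$ and an integer $b\ge0$ such that
\[
\Psi\mapsto\kappa^{-\ell}|\log\kappa|^{-b}\int d\mathbf g\;\Psi(\mathbf g,u/\kappa)
\]
converges, on continuous functions of compact support, to a non-zero positive Radon measure.
\end{lemma}

\begin{proof}
By Hironaka's theorem \cite{Hi}, there is a proper analytic map, bijective off the zero set, after which $|u|^2$ and the volume are locally $t^{2\alpha}$ and $|t^\beta|\,dt$ times positive analytic functions. Each component of $u$ is then $O(|t^\alpha|)$, hence divisible by $t^\alpha$. Use a finite partition of unity, positive at the centres of the charts, and split each chart into orthants. We are left with finitely many integrals
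\[
\int_{[0,1]^d}\psi(t,t^\alpha/\kappa)\,t^\beta\,dt,\qquad\alpha\ne0,
\]
where $\psi$ is continuous and vanishes when its last argument is large.

In one chart, let $\ell=\min_i(\beta_i+1)/\alpha_i$. Let $t'$ denote the $b+1$ variables attaining the minimum, and $t''$ the others. The image of $t'^{\beta'}dt'$ under $x=t'^{\alpha'}$ is
\[
\frac{x^{\ell-1}|\log x|^b}{b!\prod_i\alpha'_i}\,dx,\qquad0<x<1.
\]
At fixed $x$, the numbers $\alpha_i'\log t'_i$ are uniformly distributed on a simplex. So $t'\to0$ in probability as $x\to0$.

Substitute $x=\kappa y/t''^{\alpha''}$. Since $\kappa y\le x\le1$, we have $|\log x|\le|\log\kappa|+|\log y|$. Also $\beta_i''-\ell\alpha_i''>-1$. By dominated convergence, the integral divided by $\kappa^\ell|\log\kappa|^b$ tends to
\[
\frac1{b!\prod_i\alpha'_i}\int t''^{\,\beta''-\ell\alpha''}dt''\int_0^\infty y^{\ell-1}\,\psi\big((0,t''),y\big)\,dy.
\]
The charts with the smallest $\ell$, and among these the largest $b$, dominate. Their sum is a non-zero positive functional of $\Psi$.
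\end{proof}

In (\ref{Sigma}) we have $\Omega=3N-\ell$. The zero set has empty interior there because each $G_e$ is the holonomy of an embedded cycle of the dual graph, and so is a non-constant analytic function.

\end{document}
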